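\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\E}{\mathcal E}
\newcommand{\V}{\mathcal V}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bn}{\mathbf n}
\newcommand{\bmm}{\mathbf m}
\newcommand{\be}{\mathbf e}
\newcommand{\lp}{\lambda^{(p)}}
\DeclareMathOperator{\pr}{pr}

\title{\Large\bf The spectral radius of $(k,\ell)$-colorable $r$-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
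An $r$-uniform hypergraph is $(k,\ell)$-colorable if its vertices can be split into $k$ classes, none of which contains more than $\ell$ vertices of any edge.
Liu--Luo determined the maximum $p$-spectral radius of such a hypergraph of order $n$ when $\ell=r-1$, proving two conjectures of Kang--Nikiforov--Yuan, and asked for the answer when $2\le\ell\le r-2$.
We solve this problem for all $n$ and all $p\ge1$: the balanced complete $(k,\ell)$-colorable $r$-graph is the only maximizer.
More generally, we show that making the class sizes more equal never decreases the $p$-spectral radius, provided that the permitted color profiles of edges are closed downwards under majorization.
This condition is also necessary, and we determine when equality holds.
For every such coloring rule we further obtain an explicit bound, valid for all orders and attained whenever $k\mid n$.
\end{abstract}

\section{Introduction}
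\label{sec:introduction}

Let $G$ be an $r$-graph on a vertex set $V$, that is, a subfamily of the collection $V^{(r)}$ of $r$-element subsets of $V$.
For $x\in\mathbb R^V$ and $S\subseteq V$, write $x^S=\prod_{v\in S}x_v$.
The polyform of $G$ and, for real $p\ge1$, the $p$-spectral radius of $G$ are
\[
        P_G(x)=r!\sum_{e\in G}x^e,
        \qquad
        \lp(G)=\max_{\norm x_p=1}P_G(x).
\]
This parameter is due to Keevash--Lenz--Mubayi~\cite{KLM}, and its basic theory can be found in Nikiforov~\cite{Nik}.
It includes the Lagrangian ($p=1$) and the usual spectral radius ($p=r$), up to normalization, and it recovers the number of edges in the limit $p\to\infty$.

For graphs, the largest spectral radius compatible with a given order and chromatic number is attained by the Tur\'an graph; see Cvetkovi\'c~\cite{Cve} and Feng--Li--Zhang~\cite{FLZ}.
Hypergraphs admit several notions of coloring.
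For $1\le\ell\le r-1$, let $\chi_\ell(G)$ be the least number of classes in a partition of $V$ such that every edge has at most $\ell$ vertices in each class.
Let $Q_{k,\ell}^r(n)$ consist of all $r$-sets with this property, for a partition of $n$ vertices into $k$ classes of sizes $\lfloor n/k\rfloor$ and $\lceil n/k\rceil$.

The two extreme values of $\ell$ are understood.
Kang--Nikiforov--Yuan~\cite{KNY} proved that $Q_{k,\ell}^r(n)$ uniquely maximizes $\lp$ among $r$-graphs of order $n$ with $\chi_\ell\le k$ when $\ell=1$ and $p>1$.
They did the same for $(r,\ell)=(3,2)$ and $p\ge1$, extending a Lagrangian bound of Mubayi--Talbot~\cite{MT}.
Their conjecture for $\ell=r-1$ and $r\ge4$ was recently proved by Liu--Luo~\cite[Theorem~1.3]{LL}, who also established the conjectured estimate
\begin{equation}\label{eq:LL}
        \lp(Q_{k,r-1}^r(n))\le r!\left(\tbinom nr-k\tbinom{n/k}r\right)n^{-r/p}
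        \qquad (n>(r-1)k)
\end{equation}
in \cite[Theorem~1.4]{LL}.
They left the intermediate values of $\ell$ open.

\begin{problem}[{\cite[Problem~7.2]{LL}}]
\label{prob:LL}
For $r\ge4$, $2\le\ell\le r-2$, $k\ge2$, and $p\ge1$, find the maximum of $\lp(G)$ over $r$-graphs $G$ of order $n$ with $\chi_\ell(G)\le k$.
For which parameters is $Q_{k,\ell}^r(n)$ the only maximizer?
\end{problem}

Our first theorem answers Problem~\ref{prob:LL} in full and includes both known cases.

\begin{theorem}
\label{thm:ell}
Let $r,k\ge2$, $1\le\ell\le r-1$, and $p\ge1$, with $(\ell,p)\ne(1,1)$.
Every $r$-graph $G$ of order $n$ with $\chi_\ell(G)\le k$ satisfies
\[
        \lp(G)\le\lp(Q_{k,\ell}^r(n)),
\]
and equality holds exactly when $G\cong Q_{k,\ell}^r(n)$.
\end{theorem}

For $\ell=p=1$ the inequality remains true but uniqueness fails, because all complete $k$-partite $r$-graphs with nonempty classes have the same Lagrangian~\cite[Theorem~1]{KNY}.

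We deduce Theorem~\ref{thm:ell} from a result that allows much more general coloring rules and also compares unbalanced partitions with one another.
Fix $r,k\ge2$, and let $\Delta_s$ be the set of $k$-tuples of nonnegative integers with sum $s$.
For real vectors of equal length and equal sum, $y\prec x$ means that $x$ majorizes $y$: for every $d$, the $d$ largest entries of $x$ have sum at least that of the $d$ largest entries of $y$.
Given a partition $\V=(V_1,\ldots,V_k)$ of $V$, in which empty classes are allowed, the \emph{profile} of $S\subseteq V$ is
\[
        \pr(S)=(|S\cap V_1|,\ldots,|S\cap V_k|).
\]
The \emph{type} of $\V$ is $\pr(V)$.
A \emph{pattern} is a nonempty set $\E\subseteq\Delta_r$; these are the non-recursive patterns of Pikhurko~\cite{Pik}.
For a partition of type $\bn\in\Delta_n$, let $Q_\E(\bn)$ be the $r$-graph of all $r$-sets with profile in $\E$.
We write $Q_\E(n)$ when $\bn$ is \emph{balanced}, meaning that its entries differ by at most one.

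\begin{definition}
A pattern $\E$ is an \emph{ideal} if $\bi\in\E$ whenever $\bi\in\Delta_r$ and $\bi\prec\bj$ for some $\bj\in\E$.
The largest entry occurring in a member of $\E$ is denoted by $\ell(\E)$.
\end{definition}

The profiles with all entries at most $\ell$ form an ideal, as long as there are any.
So do the profiles with at least $c$ nonzero entries, which describe the $c$-strong colorings studied by Blais--Weinstein--Yoshida~\cite{BWY}.
Unions and intersections of ideals give further examples.

\begin{theorem}
\label{thm:main}
Let $\E\subseteq\Delta_r$ be an ideal, let $p\ge1$, and let $\bmm,\bn\in\Delta_n$ satisfy $\bmm\prec\bn$.
Every spanning subgraph $G$ of $Q_\E(\bn)$ satisfies
\begin{equation}\label{eq:main}
        \lp(G)\le\lp(Q_\E(\bmm)).
\end{equation}
If $(\ell(\E),p)\ne(1,1)$, then equality holds exactly when $G\cong Q_\E(\bmm)$.

Conversely, if a pattern satisfies \eqref{eq:main} for one value of $p$ and all $n$, $\bmm\prec\bn$, and $G$, then it is an ideal.
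\end{theorem}

Thus $\bn\mapsto\lp(Q_\E(\bn))$ is Schur-concave precisely when $\E$ is an ideal.
For $\ell(\E)=1$ and $p=r$, this monotonicity follows from a lemma of Xu--Hu--Wang~\cite[Lemma~3.1]{XHW}.
Its counterparts for edge densities and edge counts belong to the classical theory of Schur-concave functions of multinomial and hypergeometric vectors; see Rinott~\cite{Rin} and \cite[Chapter~11]{MOA}.

We also extend \eqref{eq:LL} to all ideals and all orders.
An ideal with $\ell(\E)=r$ is the whole of $\Delta_r$ and imposes no restriction, so we leave it aside.
With $\binom\nu i=\nu(\nu-1)\cdots(\nu-i+1)/i!$ for real $\nu$, put
\[
        N_\E(n)=\sum_{\substack{\bj\in\E\\ \max_h j_h\le\lceil n/k\rceil}}\ \prod_{h=1}^k\binom{n/k}{j_h}.
\]

\begin{theorem}
\label{thm:explicit}
Let $\E\subseteq\Delta_r$ be an ideal with $\ell(\E)\le r-1$, let $n\ge r$, and let $p\ge1$.
Then
\[
        \lp(Q_\E(n))\le r!\,N_\E(n)\,n^{-r/p}.
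\]
Equality holds if and only if either $k\mid n$, or $\ell(\E)=p=1$ and $n>k$.
\end{theorem}

When $\E$ consists of all profiles with entries at most $r-1$ and $n>(r-1)k$, Vandermonde's identity turns this bound into \eqref{eq:LL}.
Theorems~\ref{thm:ell} and~\ref{thm:explicit} together yield a spectral lower bound for each $\chi_\ell$, extending \cite[Corollary~1.5]{LL}.
Below, $[z^r]$ extracts the coefficient of $z^r$.

\begin{corollary}
Let $1\le\ell\le r-1$, $n\ge k\ell\ge r$, and $p\ge1$.
An $r$-graph $G$ of order $n$ has $\chi_\ell(G)\ge k+1$ whenever
\[
        \lp(G)>r!\,n^{-r/p}\,[z^r]\Biggl(\sum_{i=0}^{\ell}\binom{n/k}{i}z^i\Biggr)^k.
\]
\end{corollary}

Let us outline the arguments.
For Theorem~\ref{thm:main}, we move a vertex from a class of size $a$ to a class of size $b\le a-2$ and look for a test vector majorized by the old one, so that all $p$ are treated at once.
Let $X$ and $Y$ be the sums of the vector over the two classes.
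If $(a-1)X/a\ge Y$, the old vector itself works.
Otherwise we keep $X$ and $Y$ and spread them evenly over the new classes.
The main observation is that, on the boundary $(a-1)X/a=Y$, the first operation simply interchanges $X$ and $Y$.
Interchanging them back costs nothing, so the second operation also works on the boundary, and a sign-change argument extends this to all smaller $X$.

Several ingredients come from earlier work.
The same case distinction is made in \cite[Lemma~3.1]{XHW}, and the sum-preserving test vector is used in \cite{KNY} and \cite[Section~5]{LL}.
The interchange inequality and the sign-change computation are adapted from \cite[Lemmas~3.4 and~5.4]{LL}.
We include proofs of all of these in the form that we need.

Theorem~\ref{thm:explicit} is proved by induction on the uniformity, in a weighted setting.
Summing the optimality conditions over all vertices bounds a Lagrangian of degree $s$ by one of degree $s-1$, and we arrange that the new weights are again Schur-concave.

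Section~\ref{sec:preliminaries} sets up the weighted polynomials and treats eigenvectors.
Section~\ref{sec:balancing} contains the balancing inequality.
Theorems~\ref{thm:ell} and~\ref{thm:main} are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:explicit} in Section~\ref{sec:explicit}.
Some extensions and limitations are discussed in Section~\ref{sec:concluding}.

\section{Preliminaries}
\label{sec:preliminaries}

By an \emph{eigenvector} of $G$ we mean a vector $x\ge0$ with $\norm x_p=1$ and $P_G(x)=\lp(G)$.
One exists by compactness, and homogeneity gives $P_G(y)\le\lp(G)\norm y_p^r$ for all $y\ge0$.
Inequalities between vectors are coordinatewise, $\be_1,\ldots,\be_k$ are the unit vectors of $\mathbb Z^k$, and $0^0=1$.

We need two standard facts about majorization; see \cite{HLP,MOA}.
First, $y\prec x$ if and only if $\sum_v f(y_v)\le\sum_v f(x_v)$ for every convex $f$.
For nonnegative vectors this gives $\norm y_p\le\norm x_p$, with strict inequality if $p>1$ and $y$ is not a permutation of $x$.
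Second, call the step from $\bj$ to $\bj-\be_g+\be_h$ a \emph{transfer} if $j_g\ge j_h+2$.
For $\bi,\bj\in\Delta_s$, we have $\bi\prec\bj$ if and only if a sequence of transfers leads from $\bj$ to a permutation of $\bi$.
In particular, a balanced member of $\Delta_s$ is majorized by every member.

\begin{definition}
A \emph{Schur weight of rank $s$} is a function $w\colon\Delta_s\to[0,\infty)$ that is invariant under permutations of the coordinates and does not decrease under transfers.
For a partition $\V$, set
\[
        F_{w,\V}(x)=\sum_{S\in V^{(s)}}w(\pr(S))\,x^S .
\]
\end{definition}

The indicator function $w$ of an ideal $\E$ is a Schur weight, and in that case $r!F_{w,\V}$ is the polyform of $Q_\E(\bn)$, where $\bn$ is the type of $\V$.
Every Schur weight of rank $s\ge1$ satisfies
\begin{equation}\label{eq:add}
        w(\bj+\be_g)\le w(\bj+\be_h)
        \qquad\text{whenever }\bj\in\Delta_{s-1}\text{ and }j_g\ge j_h.
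\end{equation}

In the rest of this section, $\V$ has type $\bn$, $w$ is a Schur weight of rank $s$, and $F=F_{w,\V}$.
The \emph{mass} of $V_h$ under $x\ge0$ is $X_h=\sum_{v\in V_h}x_v$.
We call $x$ \emph{flat} if it is nonnegative and constant on every class.
The \emph{flattening} $\bar x$ of $x$ is the flat vector with the same masses; Jensen's inequality shows that $\bar x\prec x$.
For integers $a\ge1$ and $i\ge0$, let
\[
        \phi_i(a)=\binom ai a^{-i}=\frac1{i!}\prod_{u=0}^{i-1}\left(1-\frac ua\right),
\]
and put $\phi_0(0)=1$ and $\phi_i(0)=0$ for $i\ge1$.
Then
\begin{equation}\label{eq:flat}
        F(\bar x)=\sum_{\bj\in\Delta_s}w(\bj)\pi(\bj),
        \qquad\text{where}\qquad
        \pi(\bj)=\prod_{h=1}^k\phi_{j_h}(n_h)X_h^{j_h}.
\end{equation}

\begin{lemma}
\label{lem:flatten}
For every $x\ge0$ we have $F(\bar x)\ge F(x)$.
The inequality is strict if $\bar x$ is positive, $x$ is not constant on some class $V_h$, and $w(\bj)>0$ for some $\bj\le\bn$ with $j_h\ge2$.
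\end{lemma}

\begin{proof}
We have $F(x)=\sum_\bj w(\bj)\prod_h\sigma_{j_h}(x|_{V_h})$, where $\sigma_i$ is the elementary symmetric polynomial of degree $i$.
Maclaurin's inequality gives $\sigma_i(x|_{V_h})\le\phi_i(n_h)X_h^i$, strictly if $2\le i\le n_h$ and $x$ is not constant on $V_h$.
Now compare with \eqref{eq:flat} term by term, noting that $\pi(\bj)>0$ when $\bar x$ is positive and $\bj\le\bn$.
\end{proof}

The next two lemmas follow \cite[Lemmas~3.3--3.4]{LL}.

\begin{lemma}
\label{lem:coeff}
If $a\ge b\ge0$ and $i>j\ge0$ are integers, then $\phi_i(a)\phi_j(b)\ge\phi_j(a)\phi_i(b)$.
The inequality is strict if $a>b\ge i\ge2$.
\end{lemma}

\begin{proof}
The right side vanishes if $i>b$.
Otherwise both sides are positive, and their ratio is $\prod_{u=j}^{i-1}\frac{1-u/a}{1-u/b}$.
Every factor is at least $1$, and the last one exceeds $1$ if $a>b$ and $i\ge2$.
\end{proof}

\begin{lemma}
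\label{lem:swap}
Let $x$ be flat, and suppose that $n_g\ge n_h\ge1$ and $X_g\le X_h$.
If $y$ is the flat vector obtained by interchanging the masses of $V_g$ and $V_h$, then $F(y)\ge F(x)$.
\end{lemma}

\begin{proof}
Terms of \eqref{eq:flat} with $j_g=j_h$ do not change.
Pair each $\bj$ having $(j_g,j_h)=(i,j)$, $i>j$, with the tuple in which these two entries are interchanged.
The two tuples have the same weight, so their contribution to $F(y)-F(x)$ is a nonnegative multiple of
\[
        \bigl(\phi_i(n_g)\phi_j(n_h)-\phi_j(n_g)\phi_i(n_h)\bigr)\bigl(X_h^iX_g^j-X_g^iX_h^j\bigr).
\]
This product is nonnegative by Lemma~\ref{lem:coeff}.
\end{proof}

We write $\partial_v$ for the partial derivative with respect to $x_v$.

\begin{lemma}
\label{lem:zero}
Let $s\ge1$, let $x$ be flat, and suppose that $x_u>0=x_v$.
Then $\partial_vF(x)\ge\partial_uF(x)$.
The inequality is strict if $s\ge2$ and $\partial_uF(x)>0$.
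\end{lemma}

\begin{proof}
The support $U$ of $x$ misses the class of $v$, and
\[
        \partial_uF(x)=\sum_{S\in(U\setminus\{u\})^{(s-1)}}w(\pr(S\cup\{u\}))\,x^S,
        \qquad
        \partial_vF(x)=\sum_{S\in U^{(s-1)}}w(\pr(S\cup\{v\}))\,x^S.
\]
By \eqref{eq:add}, each term of the first sum is at most the corresponding term of the second.
Suppose that $s\ge2$ and that $S$ gives a positive term of the first sum.
Take $u'\in S$ and put $S'=(S\setminus\{u'\})\cup\{u\}$.
Then $w(\pr(S'\cup\{v\}))\ge w(\pr(S'\cup\{u'\}))>0$, so $S'$ gives an additional positive term of the second sum.
\end{proof}

The last two lemmas of this section are needed only for the equality cases.

\begin{lemma}
\label{lem:pair}
Let $\E$ be an ideal with $\ell(\E)\ge2$, and suppose that $Q_\E(\bn)$ has an edge.
If $n_h\ge2$, then some $\bj\in\E$ satisfies $\bj\le\bn$ and $j_h\ge2$.
\end{lemma}

\begin{proof}
Let $\bi$ be the profile of an edge; we may assume that $i_h\le1$.
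If $i_g\ge2$ for some $g$, replace $(i_g,i_h)$ by $(i_g+i_h-2,2)$.
Both new entries lie in $[i_h,i_g]$, so the resulting tuple $\bj$ satisfies $\bj\prec\bi$ and $\bj\le\bn$.
Otherwise at least $r$ classes are nonempty.
Choose two vertices of $V_h$ and one vertex from each of $r-2$ other classes.
The profile of this set is majorized by every member of $\Delta_r$ with an entry at least $2$, and so belongs to $\E$.
\end{proof}

For complete $k$-partite and complete $k$-chromatic $r$-graphs, the following lemma is due to Kang--Nikiforov--Yuan~\cite{KNY}.

\begin{lemma}
\label{lem:positive}
Let $\E$ be an ideal and let $p\ge1$, with $(\ell(\E),p)\ne(1,1)$.
If $Q=Q_\E(\bn)$ has an edge, then every eigenvector of $Q$ is flat and positive.
\end{lemma}

\begin{proof}
Let $x$ be an eigenvector.
Since $\norm{\bar x}_p\le1$ and $P_Q(\bar x)\ge P_Q(x)>0$, the flattening $\bar x$ has norm $1$ and is an eigenvector too.
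Suppose that $\bar x_v=0$, and choose $u$ in an edge on which $\bar x$ is positive.
By Lemma~\ref{lem:zero}, shifting a small amount from $\bar x_u$ to $\bar x_v$ strictly increases $P_Q$.
This does not increase the norm, a contradiction.
Hence $\bar x$ is positive.

Now suppose that $x\ne\bar x$.
If $p>1$, then $\norm{\bar x}_p<1$.
If $\ell(\E)\ge2$, then Lemmas~\ref{lem:flatten} and~\ref{lem:pair} give $P_Q(\bar x)>P_Q(x)$.
Both conclusions are impossible.
\end{proof}

\section{A balancing inequality for Schur weights}
\label{sec:balancing}

This section is devoted to the following statement, in which the test vector depends on neither the weight nor the norm.

\begin{proposition}
\label{prop:balance}
Let $\V$ be a partition of $V$ of type $\bn\in\Delta_n$, let $\bmm\in\Delta_n$ satisfy $\bmm\prec\bn$, and let $x\ge0$.
There are a partition $\V'$ of $V$ of type $\bmm$ and a nonnegative vector $y\prec x$ such that
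\[
        F_{w,\V'}(y)\ge F_{w,\V}(x)
        \qquad\text{for every Schur weight }w.
\]
\end{proposition}

By iteration and symmetry, it is enough to treat a single transfer between the first two classes.
By Lemma~\ref{lem:flatten}, we may also take $x$ to be flat.
We therefore use the following notation throughout the section:
\[
        a=n_1,\qquad b=n_2,\qquad a\ge b+2,\qquad X=X_1,\qquad Y=X_2,\qquad X^-=\frac{a-1}{a}X.
\]
The partition $\V'$ is obtained from $\V$ by moving one vertex $v$ from $V_1$ to $V_2$.
Thus $X^-$ is the mass that remains in the first class.

\subsection{Keeping the vector}

\begin{lemma}
\label{lem:keep-vector}
If $X^-\ge Y$, then $F_{w,\V'}(x)\ge F_{w,\V}(x)$ for every Schur weight $w$.
If moreover $x$ is positive and $X^->Y$, then equality holds only when $F_{w,\V'}$ and $F_{w,\V}$ are the same polynomial.
\end{lemma}

\begin{proof}
We may assume that $w$ has rank $s\ge1$.
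Only sets containing $v$ change their profile.
For $\bj\in\Delta_{s-1}$, put
\[
        d(\bj)=w(\bj+\be_2)-w(\bj+\be_1),
        \qquad
        \mu(\bj)=\phi_{j_1}(a-1)\phi_{j_2}(b)(X^-)^{j_1}Y^{j_2}\prod_{h\ge3}\phi_{j_h}(n_h)X_h^{j_h}.
\]
Here $\mu(\bj)$ is the sum of $x^S$ over the sets $S\subseteq V\setminus\{v\}$ with profile $\bj$.
Let $\bj^*$ be $\bj$ with its first two entries interchanged.
Since $d(\bj^*)=-d(\bj)$,
\begin{equation}\label{eq:move}
        F_{w,\V'}(x)-F_{w,\V}(x)
        =x_v\sum_{\bj}d(\bj)\mu(\bj)
        =x_v\sum_{\bj:\,j_1>j_2}d(\bj)\bigl(\mu(\bj)-\mu(\bj^*)\bigr).
\end{equation}
When $j_1>j_2$, we have $d(\bj)\ge0$ by \eqref{eq:add}, and $\mu(\bj)\ge\mu(\bj^*)$ by Lemma~\ref{lem:coeff} and $X^-\ge Y$.
The inequality follows.

Suppose that $x$ is positive, that $X^->Y$, and that the polynomials differ.
Then $d(\pr(S))\ne0$ for some $(s-1)$-set $S\subseteq V\setminus\{v\}$.
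Hence some $\bj$ with $j_1>j_2$ has $d(\bj)>0$ and $\mu(\bj)+\mu(\bj^*)>0$.
Lemma~\ref{lem:coeff} gives $\mu(\bj^*)\le(Y/X^-)^{j_1-j_2}\mu(\bj)$, so $\mu(\bj)>\mu(\bj^*)$ and \eqref{eq:move} is positive.
\end{proof}

\subsection{Keeping the masses}

For the complementary range we first consider two classes only.
Given a Schur weight $\omega$ of rank $s$ on pairs, define
\[
        W_\omega(a,b;X,Y)=\sum_{i+j=s}\omega(i,j)\,\phi_i(a)\phi_j(b)\,X^iY^j .
\]
This is the expression \eqref{eq:flat} for two classes with sizes $a,b$ and masses $X,Y$.

\begin{lemma}
\label{lem:keep-masses}
Let $a\ge b+2$, $b\ge1$, $Y>0$, and $0\le X\le aY/(a-1)$.
Then
\[
        W_\omega(a-1,b+1;X,Y)\ge W_\omega(a,b;X,Y).
\]
The inequality is strict if $X>0$ and $\omega(i,j)>0$ for some $i\le a-1$ and $2\le j\le b+1$.
\end{lemma}

\begin{proof}
Fix $Y$, let $D(X)$ be the left side minus the right side, and put $Z=aY/(a-1)$.

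We begin with $X=Z$.
Take the flat vector with masses $Z,Y$ on classes of sizes $a,b$.
Since $(a-1)Z/a=Y$, Lemma~\ref{lem:keep-vector} allows us to move a vertex to the second class without changing the vector.
The first class then has mass $Y$, and so the second has mass $Z$.
Flatten the vector using Lemma~\ref{lem:flatten}.
As $a-1\ge b+1$ and $Y\le Z$, we may then interchange the masses using Lemma~\ref{lem:swap}.
Altogether,
\begin{equation}\label{eq:boundary}
        W_\omega(a,b;Z,Y)\le W_\omega(a-1,b+1;Y,Z)\le W_\omega(a-1,b+1;Z,Y),
\end{equation}
and $D(Z)\ge0$.
The moved vertex has value $Y/(a-1)$, while the other vertices of its new class have the larger value $Y/b$.
Under the additional hypothesis on $\omega$, the flattening step is therefore strict, and $D(Z)>0$.

To pass to smaller $X$, write $j=s-i$ and
\[
        D(X)=\sum_{i=0}^s\omega(i,j)\,\gamma_i\,X^iY^j,
        \qquad
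        \gamma_i=\phi_i(a-1)\phi_j(b+1)-\phi_i(a)\phi_j(b).
\]
If $i<s-b$, then $\phi_j(b)=0$ and $\gamma_i\ge0$.
If $i>a$, then $\gamma_i=0$.
For the remaining indices, $\gamma_i$ has the sign of $R_i-1$, where
\[
        R_i=\frac{\phi_i(a-1)\phi_j(b+1)}{\phi_i(a)\phi_j(b)}
        =\frac{a-i}{a}\left(\frac a{a-1}\right)^i\frac{b+1}{b+1-j}\left(\frac b{b+1}\right)^j .
\]
If $i$ and $i+1$ are both among these indices, then $0\le i\le a-1$ and $1\le j\le b$, so
\[
        R_{i+1}=R_i\cdot\frac{a(a-i-1)}{(a-1)(a-i)}\cdot\frac{(b+1)(b+1-j)}{b(b+2-j)}\le R_i .
\]
Consequently there is an integer $i_0$ with $\gamma_i\ge0$ for $i\le i_0$ and $\gamma_i\le0$ for $i>i_0$.
For $0<X\le Z$, this gives $\gamma_i(X/Z)^i\ge\gamma_i(X/Z)^{i_0}$ for every $i$, and hence
\[
        D(X)\ge(X/Z)^{i_0}D(Z).
\]
Both assertions follow for $X>0$, and $D(0)\ge0$ by continuity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:balance}]
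If $X^->Y$ or $Y=0$, take $y=x$ and apply Lemma~\ref{lem:keep-vector}.

Otherwise $X^-\le Y$ and $Y>0$, so $b\ge1$.
Let $y$ be the vector that is flat with respect to $\V'$ and has masses $X,Y,X_3,\ldots,X_k$.
Let $w$ have rank $s$.
For each $\mathbf u=(j_3,\ldots,j_k)$ with sum at most $s$, the function $\omega_{\mathbf u}(i,j)=w(i,j,j_3,\ldots,j_k)$ is a Schur weight on pairs.
By \eqref{eq:flat},
\begin{equation}\label{eq:layers}
        F_{w,\V'}(y)-F_{w,\V}(x)
        =\sum_{\mathbf u}\Bigl(W_{\omega_{\mathbf u}}(a-1,b+1;X,Y)-W_{\omega_{\mathbf u}}(a,b;X,Y)\Bigr)
        \prod_{h\ge3}\phi_{j_h}(n_h)X_h^{j_h},
\end{equation}
and every summand is nonnegative by Lemma~\ref{lem:keep-masses}.

It remains to compare $y$ with $x$.
On $V_1\cup V_2$, the vector $x$ takes the values $\alpha=X/a$ and $\beta=Y/b$, and $(a-1)\alpha\le b\beta$.
Using $b\le a-2$, we see that the two new values satisfy
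\[
        \alpha\le\frac{a\alpha}{a-1}\le\frac{ab\beta}{(a-1)^2}<\beta,
        \qquad
        \alpha\le\frac{(a-1)\alpha}{b+1}\le\frac{b\beta}{b+1}<\beta .
\]
The two vectors have the same sum over $V_1\cup V_2$ and agree elsewhere.
Bounding a convex function $f$ by its chord over $[\alpha,\beta]$ gives $\sum_u f(y_u)\le\sum_u f(x_u)$, so $y\prec x$.
For later use, note that $y$ is not a permutation of $x$, since it has fewer entries equal to $\beta$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:ell} and~\ref{thm:main}}
\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $w$ be the indicator function of $\E$, and apply Proposition~\ref{prop:balance} to an eigenvector of $Q_\E(\bn)$.
The resulting vector has $\norm y_p\le1$, so
\begin{equation}\label{eq:chain}
        \lp(G)\le\lp(Q_\E(\bn))\le P_{Q_\E(\bmm)}(y)\le\lp(Q_\E(\bmm)).
\end{equation}

Assume that $(\ell(\E),p)\ne(1,1)$ and that equality holds throughout \eqref{eq:chain}.
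If the common value is zero, then $G$ and $Q_\E(\bmm)$ have no edges and are isomorphic.
Suppose that it is positive.
An eigenvector of $G$ is then an eigenvector of $Q_\E(\bn)$, and is positive by Lemma~\ref{lem:positive}.
The two polyforms agree at this vector, which forces $G=Q_\E(\bn)$.

Along a sequence of transfers from $\bn$ to a permutation of $\bmm$, the $p$-spectral radius is nondecreasing, and hence constant.
It therefore suffices to prove $Q_\E(\bn)\cong Q_\E(\bmm)$ when $\bmm$ arises from $\bn$ by one transfer.
Let $x$ be an eigenvector of $Q_\E(\bn)$, which is flat and positive, and adopt the notation of Section~\ref{sec:balancing}.

Suppose that $X^-\le Y$.
Then $Y>0$ and $b\ge1$; let $y$ be the vector in \eqref{eq:layers}.
If $p>1$, then $\norm y_p<1$, because $y\prec x$ and $y$ is not a permutation of $x$.
If $p=1$, then $\ell(\E)\ge2$.
Since $m_2=b+1\ge2$, Lemma~\ref{lem:pair} provides $\bj\in\E$ with $\bj\le\bmm$ and $j_2\ge2$.
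The summand of \eqref{eq:layers} indexed by $(j_3,\ldots,j_k)$ is then positive by Lemma~\ref{lem:keep-masses}.
In both cases $\lp(Q_\E(\bmm))>\lp(Q_\E(\bn))$, contrary to our assumption.

Thus $X^->Y$.
Equality must hold in Lemma~\ref{lem:keep-vector}, so the two $r$-graphs have the same polyform and hence the same edges.
This settles the equality case.

For the converse, let $\bj\in\E$ and let $\bi\in\Delta_r$ satisfy $\bi\prec\bj$.
The $r$-graph $Q_\E(\bj)$ is a single edge on $r$ vertices.
By \eqref{eq:main}, $Q_\E(\bi)$ has an edge too.
Its only $r$-set has profile $\bi$, so $\bi\in\E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ell}]
If $k\ell<r$, then neither $G$ nor $Q_{k,\ell}^r(n)$ has an edge.
Otherwise $\E=\{\bj\in\Delta_r:\max_hj_h\le\ell\}$ is an ideal with $\ell(\E)=\ell$, and $G$ is a spanning subgraph of $Q_\E(\bn)$ for some $\bn\in\Delta_n$.
Apply Theorem~\ref{thm:main} with $\bmm$ balanced.
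\end{proof}

\section{Proof of Theorem~\ref{thm:explicit}}
\label{sec:explicit}

Write $n=kq+t$ with $0\le t<k$, and put $\nu=n/k$.
Fix a partition $\V$ of type $\bn$, where $n_h=q+1$ for $h\le t$ and $n_h=q$ for $h>t$.
For a Schur weight $w$, abbreviate $F_w=F_{w,\V}$ and set
\[
        L(w)=\max\{F_w(x):x\ge0,\ \norm x_1=1\}.
\]
In rank zero, $L(w)=w(\mathbf 0)$.

Call $\bj\in\Delta_s$ \emph{admissible} if its entries are at most $q+1$ and at most $t$ of them equal $q+1$.
For admissible $\bj$, define
\[
        I(\bj)=\{h:j_h\le q\},
        \qquad
        \tau(\bj)=q+1-\frac{k-t}{|I(\bj)|}.
\]
Since $k-t\le|I(\bj)|\le k$, we have $q\le\tau(\bj)\le\nu$, and $\tau(\bj)<\nu$ when $|I(\bj)|<k$.
Put $c_h(\bj)=\tau(\bj)-j_h$ if $\bj$ is admissible and $h\in I(\bj)$, and put $c_h(\bj)=0$ in all other cases.
Then
\begin{equation}\label{eq:c-bound}
        0\le c_h(\bj)\le\max\{\nu-j_h,0\},
\end{equation}
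and every admissible $\bj\in\Delta_s$ satisfies
\begin{equation}\label{eq:c-sum}
        \sum_{h=1}^kc_h(\bj)=\sum_{h=1}^k(q+1-j_h)-(k-t)=n-s.
\end{equation}
For a Schur weight $w$ of rank $s\ge1$, define
\[
        Kw(\bj)=\sum_{h=1}^kc_h(\bj)\,w(\bj+\be_h)
        \qquad(\bj\in\Delta_{s-1}).
\]
The next two lemmas allow us to lower the rank by means of $K$.

\begin{lemma}
\label{lem:K}
If $w$ is a Schur weight of rank $s\ge1$, then $Kw$ is a Schur weight of rank $s-1$.
\end{lemma}

\begin{proof}
Clearly $Kw$ is nonnegative and symmetric.
Let $j_1\ge j_2+2$ and $\bj'=\bj-\be_1+\be_2$; we must show that $Kw(\bj')\ge Kw(\bj)$.
We may assume that $\bj$ is admissible, since otherwise $Kw(\bj)=0$.
Then $\bj'$ is admissible and $I(\bj')\supseteq I(\bj)$.
Put
\[
        \theta=w(\bj+\be_2)=w(\bj'+\be_1),
        \qquad
        \delta_h=w(\bj+\be_h)-\theta,
        \qquad
        \delta_h'=w(\bj'+\be_h)-\theta.
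\]
By \eqref{eq:c-sum},
\[
        Kw(\bj')-Kw(\bj)=\sum_{h=1}^k\bigl(c_h(\bj')\delta_h'-c_h(\bj)\delta_h\bigr).
\]
We check that every summand is nonnegative.
For $h=1,2$, this holds because \eqref{eq:add} gives $\delta_1\le\delta_2=0=\delta_1'\le\delta_2'$.
Let $h\ge3$.
Then $\delta_h'\ge\delta_h$, as $\bj'+\be_h$ is obtained from $\bj+\be_h$ by a transfer.
If $j_1\le q$ or $j_h=q+1$, then $c_h(\bj')=c_h(\bj)$ and we are done.
Otherwise $j_h'\le q=j_1'$, so $\delta_h'\ge0$ by \eqref{eq:add}.
Since $\tau(\bj')\ge\tau(\bj)$, we obtain $c_h(\bj')\delta_h'\ge c_h(\bj)\delta_h'\ge c_h(\bj)\delta_h$.
\end{proof}

\begin{lemma}
\label{lem:descent}
If $w$ is a Schur weight of rank $s\ge1$, then
\[
        ns\,L(w)\le L(Kw).
\]
The inequality is strict if $t\ge1$ and $w$ is the indicator function of an ideal $\E\subseteq\Delta_r$ with $2\le\ell(\E)\le\min\{q,r-1\}$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:flatten} and~\ref{lem:swap}, $L(w)$ is attained by a flat vector $x$ with $X_1\ge\cdots\ge X_k$.
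By maximality, the derivatives $\partial_uF_w(x)$ are equal for all $u$ in the support of $x$, and Euler's identity shows that their common value is $sL(w)$.
By Lemma~\ref{lem:zero}, the other partial derivatives are at least as large.
With $\pi$ as in \eqref{eq:flat}, it follows that
\begin{equation}\label{eq:sum-derivatives}
        ns\,L(w)\le\sum_{v\in V}\partial_vF_w(x)
        =\sum_{\substack{\bj\in\Delta_{s-1}\\ \bj\le\bn}}\pi(\bj)\sum_{h=1}^k(n_h-j_h)\,w(\bj+\be_h).
\end{equation}

Each $\bj\le\bn$ is admissible.
The set $I=I(\bj)$ contains all $h>t$, and $n_h=j_h$ for $h\notin I$.
Also, $n_g-\tau(\bj)=(k-t)/|I|$ for $g\le t$, while $n_h-\tau(\bj)=-|I\cap\{1,\ldots,t\}|/|I|$ for $h>t$.
Thus the inner sum in \eqref{eq:sum-derivatives} equals
\[
        Kw(\bj)+\sum_{h\in I}(n_h-\tau(\bj))\,w(\bj+\be_h)
        =Kw(\bj)-\frac1{|I|}\sum_{\substack{g\le t<h\\ j_g\le q}}\bigl(w(\bj+\be_h)-w(\bj+\be_g)\bigr).
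\]
Substituting this into \eqref{eq:sum-derivatives} gives
\[
        ns\,L(w)\le F_{Kw}(x)-\sum_{g\le t<h}E_{gh},
        \qquad
        E_{gh}=\sum_{\substack{\bj\in\Delta_{s-1}\\ \bj\le\bn,\ j_g\le q}}
        \frac{\pi(\bj)}{|I(\bj)|}\bigl(w(\bj+\be_h)-w(\bj+\be_g)\bigr).
\]

Fix $g\le t<h$, and let $\bj^*$ be $\bj$ with the entries in positions $g$ and $h$ interchanged.
Both entries are at most $q$, so this operation preserves the range of summation in $E_{gh}$ and the set $I(\bj)$.
Hence
\begin{equation}\label{eq:E}
        E_{gh}=\sum_{\substack{\bj\in\Delta_{s-1}\\ \bj\le\bn,\ j_h<j_g\le q}}
        \frac{\pi(\bj)-\pi(\bj^*)}{|I(\bj)|}\bigl(w(\bj+\be_h)-w(\bj+\be_g)\bigr).
\end{equation}
Here $\pi(\bj)\ge\pi(\bj^*)$ by Lemma~\ref{lem:coeff} and $X_g\ge X_h$, and the last factor is nonnegative by \eqref{eq:add}.
Therefore $E_{gh}\ge0$, and $ns\,L(w)\le F_{Kw}(x)\le L(Kw)$.

Under the additional hypotheses, $x$ is positive by Lemma~\ref{lem:positive}.
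Put $\ell=\ell(\E)$.
Since $\ell<r$, there is $\bi\in\E$ with $i_1=\ell$ and $i_k\ge1$.
The tuple $\bj=\bi-\be_k$ occurs in \eqref{eq:E} for $(g,h)=(1,k)$.
It satisfies $w(\bj+\be_k)=1$ and $w(\bj+\be_1)=0$.
Since $q\ge j_1\ge2$, the strict form of Lemma~\ref{lem:coeff} gives $\pi(\bj)>\pi(\bj^*)$.
So $E_{1k}>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Let $w$ be the indicator function of $\E$, and put $Q=Q_\E(n)$ and $\ell=\ell(\E)$.
Applying Lemmas~\ref{lem:K} and~\ref{lem:descent} $r$ times, we get
\begin{equation}\label{eq:iterate}
        n^r\lambda^{(1)}(Q)=n^rr!\,L(w)\le K^rw(\mathbf 0)
        =\sum_{h_1,\ldots,h_r=1}^k w(\bj^{(r)})\prod_{u=1}^rc_{h_u}(\bj^{(u-1)}),
\end{equation}
where $\bj^{(u)}=\be_{h_1}+\cdots+\be_{h_u}$.
Exactly $r!/\prod_hj_h!$ sequences have $\bj^{(r)}=\bj$.
By \eqref{eq:c-bound}, each of them satisfies
\begin{equation}\label{eq:path}
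        \prod_{u=1}^rc_{h_u}(\bj^{(u-1)})\le\prod_{h=1}^k\prod_{i=0}^{j_h-1}\max\{\nu-i,0\}.
\end{equation}
The right side is the positive number $\prod_hj_h!\binom\nu{j_h}$ if $\max_hj_h\le\lceil\nu\rceil$, and is zero otherwise.
Hence $\lambda^{(1)}(Q)\le r!N_\E(n)n^{-r}$.
Since $\norm x_1\le n^{1-1/p}\norm x_p$, we conclude that
\begin{equation}\label{eq:final}
        \lp(Q)\le\lambda^{(1)}(Q)\,n^{r-r/p}\le r!\,N_\E(n)\,n^{-r/p}.
\end{equation}

If $k\mid n$, then $Q$ has $N_\E(n)$ edges, and the constant vector gives equality.
Assume from now on that $t\ge1$, so that $\lceil\nu\rceil=q+1$.

\smallskip\noindent\emph{Case 1: $\ell\ge q+1$.}
A balanced member of $\Delta_r$ has largest entry $\lceil r/k\rceil\le q+1$, and a transfer lowers the largest entry by at most one.
Hence some $\bj\in\E$ has largest entry exactly $q+1$, say $j_1=q+1$.
Note that $q+1\le\ell<r$.
Choose a sequence with $\bj^{(r)}=\bj$ and $h_1=\cdots=h_{q+1}=1$.
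Then $c_{h_{q+2}}(\bj^{(q+1)})=\tau((q+1)\be_1)<\nu$.
So \eqref{eq:path} is strict for this sequence, and the second inequality in \eqref{eq:final} is strict.

\smallskip\noindent\emph{Case 2: $2\le\ell\le q$.}
Here \eqref{eq:iterate} is strict by Lemma~\ref{lem:descent}, with the same consequence.

\smallskip\noindent\emph{Case 3: $\ell=1\le q$.}
Now $n>k\ge r$ and $N_\E(n)=\binom kr\nu^r$.
For $x\ge0$ with $\norm x_p=1$, Maclaurin's inequality gives
\[
        P_Q(x)=r!\,\sigma_r(X_1,\ldots,X_k)\le r!\binom kr\left(\frac{\norm x_1}k\right)^r\le r!\,N_\E(n)\,n^{-r/p}.
\]
The first inequality is an equality exactly when all masses are equal.
For $p=1$ the second is always an equality, so the bound is attained.
For $p>1$ equality in the second requires $x$ to be constant, and then the masses are unequal because $k\nmid n$.
\end{proof}

\section{Concluding remarks}
\label{sec:concluding}

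\subsection*{Other norms and weighted patterns}

Proposition~\ref{prop:balance} does not mention $p$.
It shows that inequality \eqref{eq:main} survives when the $p$-norm is replaced by any permutation-invariant norm and the maximum is taken over nonnegative vectors.
Since one test vector serves all Schur weights of all ranks, the same holds for weighted and for non-uniform hypergraphs whose edge weights are a Schur weight in each rank.

\subsection*{Recursive and asymmetric patterns}

Liu--Luo~\cite[Problem~7.1]{LL} also ask about recursive patterns, which our results do not cover.
There a balanced partition need not be optimal, even if the underlying pattern is an ideal.
Take $r=k=3$, $\E=\{(1,1,1)\}$, and $n=5$, and allow the construction to be repeated inside each class.
The type $(2,2,1)$ leaves no room for an inner edge and gives $\lambda^{(1)}=2/9$.
The type $(3,1,1)$ admits one inner edge, and the flat vector with equal masses gives $\lambda^{(1)}\ge2/9+6/9^3$.
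By continuity, the second construction is better for all $p$ close to $1$.

Our proofs also rely on the symmetry between the classes.
The simplest question without this symmetry is the following.

\begin{problem}
Let $p\ge1$, let $\ell_1,\ldots,\ell_k$ be positive integers with sum at least $r$, and let $\E=\{\bj\in\Delta_r:j_h\le\ell_h\text{ for all }h\}$.
Which types $\bn\in\Delta_n$ maximize $\lp(Q_\E(\bn))$?
\end{problem}

\section*{Declaration on the use of AI}

The proofs and the text of this paper were produced by an artificial intelligence system.

\end{document}
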